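\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HFloc}{\operatorname{HF}^{\mathrm{loc}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[A short proof of a Poincar\'e--Birkhoff theorem]{A Short Proof of the Poincar\'e--Birkhoff Theorem for Asymptotically Unitary Hamiltonian Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

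\begin{abstract}
We give a short proof of Masci's theorem that a twist fixed point forces infinitely many periodic points for Hamiltonian diffeomorphisms of $\bR^{2n}$ which are unitary and non-degenerate at infinity. A high iterate is shrunk into the unit ball, and the ball is displaced. The proof needs less decay at infinity, produces every large prime as a period when the fixed point set is finite, and also gives the homological version of Abbondandolo's conjecture for this class of maps.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theequation}{\alph{equation}}

Poincar\'e conjectured in 1912, and Birkhoff proved a year later, that an area-preserving map of an annulus which turns the two boundary circles in opposite directions has two fixed points \cite{Po,Bi}. Applied to iterates, their theorem converts a difference of rotation numbers into infinitely many periodic points. In higher dimensions, Amann, Conley and Zehnder \cite{AZ,CZ} found periodic orbits of asymptotically linear Hamiltonian systems by comparing the index of a known orbit with an index at infinity. Masci \cite{Ma} showed that, for systems which rapidly approach a unitary map at infinity, a difference of mean indices again forces infinitely many periodic points. The purpose of this paper is to give a much shorter proof of that theorem.

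\subsection*{An example in the plane}
Let $H(z)=\rho(|z|^2/2)$ on $\bC$, where $\rho(s)=\alpha s$ for large $s$. The time-one map rotates each circle around the origin by the corresponding value of $-\rho'$. Unless $\rho'$ is constant, every large prime occurs as a period. There are two ways to see at the origin that $\rho'$ is not constant. One is the twist condition $\rho'(0)\neq\alpha$. The other is that the action $-\rho(0)$ of the origin is not zero. Our proof starts from the second.

\subsection*{Asymptotically linear Hamiltonian diffeomorphisms}
A smooth Hamiltonian $H\colon S^1\times\bR^{2n}\to\bR$ is \emph{asymptotically quadratic} if $H=Q+h$, where $Q_t$ is a smooth loop of quadratic forms and $\nabla h_t(z)=o(|z|)$ as $|z|\to\infty$, uniformly in $t$. We say that $H$ \emph{generates} its time-one map $\phi=\phi_H^1$. The \emph{linear map at infinity} $U=\phi_Q^1$ depends only on $\phi$ (Lemma \ref{lem:indep}). The map $\phi$ is \emph{unitary at infinity} if $U$ is a unitary matrix in some symplectic basis, and \emph{non-degenerate at infinity} if $1$ is not an eigenvalue of $U$. We call $H$ \emph{decaying} if
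\begin{equation}\label{eq:decay}
\sup_{t\in S^1}\bigl(|h_t(z)|+|z|\,|\nabla h_t(z)|\bigr)\to0\quad\text{as }|z|\to\infty.
\end{equation}

\subsection*{The twist condition}
Write $\Delta$ for the mean Conley--Zehnder index. The \emph{twist} of $z\in\Fix\phi$ with respect to $H$ is
\[
\tau(z,H)=\Delta\bigl(d\phi_H^t(z)\bigr)-\Delta\bigl(\phi_Q^t\bigr).
\]
We call $z$ a \emph{twist fixed point} if $\tau(z,H)\neq0$ for at least one asymptotically quadratic $H$ generating $\phi$. If $z$ is isolated, let $m(\phi,z)$ be the total dimension of its local Floer homology over $\bZ/2$. The point $z$ is \emph{homologically visible}, or just \emph{visible}, if $m(\phi,z)>0$.

\begin{thm}\label{thm:main}
Let $\phi$ be generated by a decaying asymptotically quadratic Hamiltonian, and be unitary and non-degenerate at infinity. Suppose that $\phi$ has an isolated, homologically visible twist fixed point. Then either $\Fix\phi$ is infinite, or every sufficiently large prime is the primitive period of a periodic point of $\phi$.
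\end{thm}

\begin{rmk}
This contains \cite[Theorem 1]{Ma}. There the Hessian of $h$ is assumed bounded, and $|h_t(z)|/|z|^2$ and $|\nabla h_t(z)|/|z|$ are assumed to be $o(e^{-|z|^2})$, which implies \eqref{eq:decay}. The conclusion there is that $\Fix\phi$ is infinite or the primitive periods are unbounded.
\end{rmk}

The proof has two steps. Suppose that $\Fix\phi$ is finite and that infinitely many primes $p$ are not periods. First, we shrink $\phi^p$ by a factor of order $\sqrt p$ and cut it off inside the unit ball. The actions of the fixed points get multiplied by a constant as large as we please, while the orbits created by the cut-off have bounded action. Since the ball can be displaced with a fixed amount of energy, every visible fixed point must have action zero. Second, fixed points with the same action cannot cancel each other in Floer homology. So there is only one visible fixed point, and it has the mean index of the system at infinity.

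\subsection*{On Abbondandolo's conjecture}
Abbondandolo \cite[p.~130]{Ab} conjectured that an asymptotically linear system has one or infinitely many periodic orbits. The homological version, formulated in \cite{Ma}, asks for infinitely many periodic points whenever
\[
N(\phi)=\sum_{z\in\Fix\phi}m(\phi,z)
\]
exceeds $1$. The argument just described proves this for our class of maps, with no additional work. We are not aware of an earlier proof.

\begin{thm}\label{thm:abb}
Let $\phi$ be generated by a decaying asymptotically quadratic Hamiltonian, and be unitary and non-degenerate at infinity. If $\Fix\phi$ is finite and $N(\phi)>1$, then every sufficiently large prime is the primitive period of a periodic point of $\phi$.
\end{thm}

\subsection*{Comparison with earlier work}
Masci's proof extends an argument of G\"urel \cite{Gu} for systems that are hyperbolic at infinity. It compares the filtered Floer homologies of two nearby iterates. This requires Floer theory on $\bR^{2n}$, a sequence of uniformly non-resonant primes with small gaps, obtained from Vinogradov's theorem, and truncation and interpolation procedures that create no new orbits. Li \cite{Li} treats arbitrary non-degenerate linear maps at infinity, using Floer theory on $\bR^{2n}$ and normal forms of symplectic matrices, but requires $h$ to have compact support. Neither Li's theorem nor Theorem \ref{thm:main} contains the other.

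Here we work with one iterate at a time, allow the cut-off to create orbits, and use Floer homology only on a fixed torus. No number theory is needed. Like the earlier proofs, ours relies on the theorem of Ginzburg and G\"urel \cite{GG} that local Floer homology persists under iteration.

Several ideas are borrowed. Changing the quadratic part by a loop of linear maps, and cutting off at a radius controlled by $\sqrt p$, both come from \cite{Ma}. Playing a displacement energy bound against the linear growth of actions goes back to Viterbo \cite{Vi} for compactly supported maps; see also \cite{HZ,Sc,FS}. In the form used here it is a variant of Usher's bound on the boundary depth \cite{Us}, and such bounds are central to Shelukhin's work on the Hofer--Zehnder conjecture \cite{Sh}. The second step is a form of the Morse relations of Conley and Zehnder \cite{CZ}. We prove both steps directly. The new observation is that rescaling makes the displacement argument applicable to maps that are unitary at infinity.

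\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes conventions. Section \ref{sec:modify} turns an iterate of $\phi$ into a Hamiltonian on a torus. In Section \ref{sec:PB} we state two auxiliary propositions and deduce the theorems, and in Section \ref{sec:aux} we prove the propositions. Section \ref{sec:floer} lists the standard facts \ref{F:exact}--\ref{F:iterate} of Floer theory that we quote. No result of \cite{Ma} is used.

\renewcommand{\theequation}{\arabic{equation}}
\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonians, actions and mean indices}
We identify $\bR^{2n}$ with $\bC^n$, with coordinates $z_j=x_j+iy_j$ and Euclidean product $\langle\cdot,\cdot\rangle$. The symplectic form is $\omega_0(v,w)=\langle iv,w\rangle$, and $X_H=-i\nabla H$. The \emph{action} of a $1$-periodic orbit $\gamma$ of $H$ is
\begin{equation}\label{eq:action}
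\cA_H(\gamma)=\int_0^1\Bigl(\tfrac12\langle\gamma,i\dot\gamma\rangle-H_t(\gamma)\Bigr)dt
=\int_0^1\Bigl(\tfrac12\langle\gamma,\nabla H_t(\gamma)\rangle-H_t(\gamma)\Bigr)dt.
\end{equation}
A quadratic form contributes nothing to the last integrand. For a fixed point $z$ we write $\cA_H(z)$ for the action of the orbit starting at $z$.

The Hamiltonian $(F\#G)_t=F_t+G_t\circ(\phi_F^t)^{-1}$ generates the flow $\phi_F^t\phi_G^t$. For an integer $p\ge1$, the Hamiltonian $H^{\times p}_t=pH_{pt}$ generates $\phi_H^{pt}$. For $R>0$, the Hamiltonian $R^{-2}H_t(Rz)$ generates $R^{-1}\phi_H^t(Rz)$.

Let $\Phi$ be a path in $\Sp(2n)$ starting at the identity and satisfying $\Phi_{t+1}=\Phi_t\Phi_1$. Its mean index, taken over $t\in[0,1]$, satisfies
\begin{equation}\label{eq:mean}
\Delta(\Phi_{pt})=p\,\Delta(\Phi_t),\qquad\Delta(L_t\Phi_t)=\Delta(L_t)+\Delta(\Phi_t)
\end{equation}
for every loop $L$ in $\Sp(2n)$ based at the identity \cite{SZ}. We write $\Delta(\gamma,H)$ for the mean index of the linearized flow along $\gamma$, and $\Delta(Q)=\Delta(\phi_Q^t)$.

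\subsection{Changing the generating Hamiltonian}
In Theorem \ref{thm:main}, the Hamiltonian which exhibits the twist need not be the decaying one. The following lemma lets us pass from one to the other.

\begin{lemma}\label{lem:indep}
If two asymptotically quadratic Hamiltonians $H=Q+h$ and $H'=Q'+h'$ generate $\phi$, then $\phi_Q^1=\phi_{Q'}^1$, and $\cA_H-\cA_{H'}$ is constant on $\Fix\phi$.
\end{lemma}

\begin{proof}
As $R\to\infty$, the gradient of $R^{-2}H_t(Rz)$ converges to $\nabla Q_t$ uniformly on compact sets. Hence $\phi_Q^1z=\lim_{R\to\infty}R^{-1}\phi(Rz)$, which depends only on $\phi$.

Let $\lambda=\frac12\langle z,i\,dz\rangle$, so that $d\lambda=-\omega_0$, and set
\[
S_H(z)=\int_0^1\bigl(\lambda(X_H)-H_t\bigr)\bigl(\phi_H^t(z)\bigr)\,dt.
\]
Cartan's formula gives $dS_H=\phi^*\lambda-\lambda$. So $S_H-S_{H'}$ is constant on $\bC^n$, and $S_H=\cA_H$ on $\Fix\phi$.
\end{proof}

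\section{Modifying asymptotically linear Hamiltonian systems}\label{sec:modify}

\emph{Standing assumptions.} In this section and the next two, $H=Q+h$ is asymptotically quadratic, $\phi=\phi_H^1$ has finitely many fixed points, and $U=\phi_Q^1$ is unitary. All our hypotheses are invariant under linear symplectic changes of coordinates, so we may take $U$ to be unitary in the standard basis.

Let $p_0$ be an integer larger than the order of every root of unity which is an eigenvalue of $U$ or of some $d\phi(z)$ with $z\in\Fix\phi$. We call a prime $p>p_0$ \emph{missing} if it is not the primitive period of any periodic point. For a missing prime,
\begin{equation}\label{eq:missing}
\Fix\phi^p=\Fix\phi,\qquad m(\phi^p,z)=m(\phi,z)\quad\text{for all }z\in\Fix\phi,
\end{equation}
where the second equality is \ref{F:iterate}. Moreover, if $1$ is not an eigenvalue of $U$, then it is not an eigenvalue of $U^p$.

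\subsection{Unwinding and rescaling}
Fix a missing prime $p$ and a number $R>0$. In suitable unitary coordinates, $U^p$ is diagonal with entries $e^{-i\alpha_j}$, where $\alpha_j\in[2\pi,4\pi)$. The form $q=\frac12\sum\alpha_j|z_j|^2$ has a unitary flow and satisfies
\begin{equation}\label{eq:q}
\phi_q^1=U^p,\qquad\pi|z|^2\le q(z)\le2\pi|z|^2,\qquad|\nabla q(z)|\le4\pi|z|.
\end{equation}
Therefore $L_t=\phi_q^t(\phi_Q^{pt})^{-1}$ is a $1$-periodic loop in $\Sp(2n)$. Since $\phi_Q^{s+j}=\phi_Q^sU^j$ for $j\in\bZ$, we have
\begin{equation}\label{eq:C}
\|L_t^{\pm1}\|\le C:=\max_{s\in[0,1]}\max\bigl\{\|\phi_Q^s\|,\|(\phi_Q^s)^{-1}\|\bigr\}.
\end{equation}
Thus $q$ and $L$ depend on $p$, but the bounds on them do not. Define
\begin{equation}\label{eq:F}
F=q+g,\qquad g_t(z)=pR^{-2}\,h_{pt}\bigl(RL_t^{-1}z\bigr).
\end{equation}

\begin{lemma}\label{lem:unwind}
The $1$-periodic orbits of $F$ are the loops $\gamma_z(t)=R^{-1}L_t\phi_H^{pt}(z)$ with $z\in\Fix\phi$. They satisfy
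\begin{gather*}
\cA_F(\gamma_z)=pR^{-2}\cA_H(z),\qquad\Delta(\gamma_z,F)-\Delta(q)=p\,\tau(z,H),\\
\dim\HFloc(F,\gamma_z)=m(\phi,z).
\end{gather*}
There is an $R_0$, independent of $p$, such that they all lie in $\{q<1\}$ when $R\ge R_0$.
\end{lemma}

\begin{proof}
Let $P_t$ be the quadratic forms generating $L_t$. Then $P\#Q^{\times p}=q$, because both sides are quadratic and have the same flow. Hence $P\#H^{\times p}=q+ph_{pt}\circ L_t^{-1}$, and $F$ is the rescaling of this Hamiltonian by $R$. It follows that
\[
\phi_F^t(z)=R^{-1}L_t\phi_H^{pt}(Rz).
\]
Together with \eqref{eq:missing} and \ref{F:germ}, this gives the list of orbits and the dimension of their local homology.

Put $w(t)=\phi_H^t(z)$, so that $RL_t^{-1}\gamma_z(t)=w(pt)$. By \eqref{eq:action},
\[
\cA_F(\gamma_z)=pR^{-2}\int_0^1\Bigl(\tfrac12\bigl\langle w(pt),\nabla h_{pt}(w(pt))\bigr\rangle-h_{pt}(w(pt))\Bigr)dt=pR^{-2}\cA_H(z).
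\]
By \eqref{eq:mean}, $\Delta(\gamma_z,F)=\Delta(L)+p\Delta(w,H)$ and $\Delta(q)=\Delta(L)+p\Delta(Q)$. Subtracting gives the index formula. Finally, $|\gamma_z|\le CR^{-1}\max|w|$, and there are finitely many $z$.
\end{proof}

\subsection{Truncation}
Fix once and for all two smooth functions on $[0,\infty)$:
\begin{itemize}
\item a concave function $f$ with $f(s)=s$ for $s\le1$ and $f(s)=c$ for $s\ge2$, where $c\in(1,2)$ is a constant;
\item a function $\chi$ with $\chi(s)=1$ for $s\le1$ and $\chi(s)=0$ for $s\ge2$.
\end{itemize}
For $R\ge R_0$ define
\[
K^0=f(q),\qquad u=\chi(q)\,g,\qquad K=K^0+u.
\]
By \eqref{eq:q}, the set $\{q\le2\}$ lies in the interior of the closed unit ball $B$, and outside this set $K=K^0=c$. We extend $K$ and $K^0$ by the constant $c$ to the torus
\[
\bT=\bR^{2n}/(8\bZ)^{2n}\supset B.
\]
On $\{q<1\}$ we have $K=F$. So the $1$-periodic orbits of $K$ contained in $\{q<1\}$ are exactly the $\gamma_z$. They are isolated, and Lemma \ref{lem:unwind} describes them. We call the other $1$-periodic orbits of $K$ \emph{outer}. Those which leave $\{q<2\}$ are constant and have action $-c$.

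The flow of $K^0$ preserves $q$, and on the level $q=s$ it equals $\phi_q^{f'(s)t}$. On this level,
\begin{equation}\label{eq:model}
\tfrac12\langle z,\nabla K^0\rangle-K^0=sf'(s)-f(s)\in[-c,0].
\end{equation}
By concavity, this number is zero only if $f'(s)=1$.

We control the actions of the outer orbits in two regimes.

\begin{lemma}\label{lem:outerA}
Suppose that $H$ is decaying. Fix $\Lambda>0$ and take $R^2=p/\Lambda$. For every sufficiently large missing prime $p$, all outer orbits of $K$ have action in $[-3,3]$.
\end{lemma}

\begin{proof}
Put $w=RL_t^{-1}z$. By \eqref{eq:C} and \eqref{eq:F},
\[
|w|\ge R|z|/C,\qquad|g_t(z)|=\Lambda|h_{pt}(w)|,\qquad|z|\,|\nabla g_t(z)|\le\Lambda C^2|w|\,|\nabla h_{pt}(w)|.
\]
On $\{q\ge\frac12\}$ we have $|z|^2\ge1/4\pi$, and $R\to\infty$ as $p\to\infty$. So \eqref{eq:decay} and \eqref{eq:q} imply that
\[
\eta:=\sup_{t,\;q\ge1/2}\bigl(|u_t|+|\nabla u_t|\bigr)\to0\quad\text{as }p\to\infty.
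\]
Take $p$ so large that $4\pi\eta<\frac12$, and let $\gamma$ be an outer orbit in $B$. At some time $q(\gamma)\ge1$. Since the flow of $K^0$ preserves $q$, we have $|\frac{d}{dt}q(\gamma)|\le|\nabla q|\,|\nabla u|\le4\pi\eta$ as long as $q(\gamma)\ge\frac12$. Hence the whole loop $\gamma$ lies in $\{q>\frac12\}$. By \eqref{eq:action} and \eqref{eq:model}, its action is within $\eta$ of $[-c,0]$.
\end{proof}

\begin{lemma}\label{lem:outerB}
Suppose that $1$ is not an eigenvalue of $U$, and fix a missing prime $p$. There is an $\epsilon>0$ such that the origin is the only $1$-periodic orbit of $K^0$ with action at least $-2\epsilon$. As $R\to\infty$ we have $\sup|K-K^0|\to0$, and for large $R$ all outer orbits of $K$ have action less than $-2\epsilon$.
\end{lemma}

\begin{proof}
On a level of $q$ where $f'=1$, the time-one map of $K^0$ is $U^p$, which fixes only the origin. So the origin is a non-degenerate orbit, and by \eqref{eq:model} all other orbits have negative action. These other orbits form a compact set, which gives $\epsilon$.

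The suprema of $|\nabla h|$ and $|h|$ over $|w|\le CR$ are $o(R)$ and $o(R^2)$ respectively. Since $p$ is fixed, \eqref{eq:F} shows that $u$ and $\nabla u$ tend to $0$ uniformly as $R\to\infty$. Suppose that, along a sequence $R\to\infty$, there were outer orbits with action at least $-2\epsilon$. By the Arzel\`a--Ascoli theorem and Hamilton's equation, a subsequence would converge in $C^1$ to a $1$-periodic orbit of $K^0$. The limit has action at least $-2\epsilon$ and is not contained in $\{q<1\}$, a contradiction.
\end{proof}

\section{The Poincar\'e--Birkhoff theorem}\label{sec:PB}

\subsection{Two auxiliary propositions}
Both propositions are stated under the standing assumptions of Section \ref{sec:modify}. The first uses the decay of $h$, and the second uses non-degeneracy at infinity.

\begin{prop}\label{prop:action}
Suppose that $H$ is decaying and that infinitely many primes are missing. Then $\cA_H(z)=0$ for every visible fixed point $z$.
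\end{prop}

\begin{prop}\label{prop:index}
Suppose that $1$ is not an eigenvalue of $U$, that $\cA_H$ takes the same value at all visible fixed points, and that $p$ is a missing prime. Then $N(\phi)=1$, and the unique visible fixed point $z$ satisfies $|\tau(z,H)|\le2n/p$.
\end{prop}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:abb}}
Suppose that $\Fix\phi$ is finite and that infinitely many primes are missing. Apply Proposition \ref{prop:action} to a decaying Hamiltonian generating $\phi$: all visible fixed points have action zero.

Now let $H$ be any asymptotically quadratic Hamiltonian generating $\phi$. By Lemma \ref{lem:indep}, $\cA_H$ takes the same value at all visible fixed points. Proposition \ref{prop:index} gives $N(\phi)=1$, which proves Theorem \ref{thm:abb}. It also gives $|\tau(z,H)|\le2n/p$ for the visible fixed point $z$ and every missing prime $p$. Hence $\tau(z,H)=0$. So no visible fixed point is a twist fixed point, which proves Theorem \ref{thm:main}.\qed

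\section{Proof of the auxiliary propositions}\label{sec:aux}

\subsection{Proof of Proposition \ref{prop:action}}
Suppose that $z_0$ is visible and $\cA_H(z_0)\neq0$. Choose $\Lambda$ so large that, with $a=\Lambda\cA_H(z_0)$, the interval $W=[a-17,a+17]$ is disjoint from $[-8,8]$ and contains no number $\Lambda\cA_H(z)$, $z\in\Fix\phi$, other than $a$. Take a large missing prime $p$, put $R^2=p/\Lambda$, and form $K$.

By Lemmas \ref{lem:unwind} and \ref{lem:outerA}, $a$ is the only point of $\Spec K$ in $W$. The orbits with action $a$ are among the $\gamma_z$, and one of them is $\gamma_{z_0}$, whose local homology is not zero. Put $I=(a-17,a+1)$. By \ref{F:exact} and \ref{F:local}, the natural map
\begin{equation}\label{eq:nonzero}
\HF^I(K)\longrightarrow\HF^{I+16}(K)
\end{equation}
is an isomorphism between non-zero spaces.

We now displace $B$. Choose a smooth $\beta\colon S^1\to[0,\frac32]$ which vanishes near $t=0$ and has integral $1$. On $\bT$, let
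\[
G_t=\tfrac{16}{\pi}\,\beta(t)\sin(\pi x_1/4),\qquad\text{so that }|G|<8.
\]
The map $\phi_G^1$ subtracts $4\cos(\pi x_1/4)$ from $y_1$ and leaves the other coordinates unchanged. On $B$ this amount lies in $[2\sqrt2,4]$, so $\phi_G^1(B)\cap B=\varnothing$ in $\bT$. The fixed points of $\phi_G^1$ are the points with $x_1\equiv2\pmod4$. They lie outside $B$ and are at rest under the flow of $G$.

Let $K'=K\#G$ for $t\in[0,1]$. It agrees with $K$ for $t$ near $0$ and $1$, so it is a smooth $1$-periodic Hamiltonian, and $|K'-K|<8$. The flow of $K$ preserves $B$ and is the identity outside $B$. Hence $\phi_{K'}^1=\phi_K^1\phi_G^1$ has no fixed point in $B$, and outside $B$ it has the same fixed points as $\phi_G^1$. The corresponding orbits of $K'$ are constant, with actions $-c\pm16/\pi$. Thus $\Spec K'\subset[-8,8]$, and $\HF^{I+8}(K')=0$ because $I+8\subset W$.

By \ref{F:cont}, the map \eqref{eq:nonzero} factors through $\HF^{I+8}(K')$. It is therefore zero, a contradiction.\qed

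\subsection{Proof of Proposition \ref{prop:index}}
Let $\epsilon$ be given by Lemma \ref{lem:outerB}, and put $I=(-\epsilon,\epsilon)$ and $\delta=\epsilon/4$. Take $R$ so large that $|K-K^0|\le\delta$, all outer orbits have action less than $-2\epsilon$, and all the actions $pR^{-2}\cA_H(z)$ of the $\gamma_z$ lie in $(-\delta,\delta)$. Consider the continuation maps
\[
\HF^I(K^0)\to\HF^{I+\delta}(K)\to\HF^{I+2\delta}(K^0)\to\HF^{I+3\delta}(K).
\]
The spectra of $K$ and $K^0$ avoid $[-\epsilon,-\delta]$ and $[\epsilon,\infty)$. By \ref{F:exact} and \ref{F:cont}, the composition of any two consecutive arrows is an isomorphism. Hence the middle arrow is an isomorphism. By \ref{F:local} and \ref{F:degree}, its target is the local homology of the non-degenerate orbit $0$ of $q$. This is one copy of $\bZ/2$, in a degree $d$ with $|d-\Delta(q)|\le n$.

To compute the source, cut $I+\delta$ into windows which each contain one point of $\Spec K$. All the $\gamma_z$ with non-zero local homology have the same action, so by \ref{F:local} at most one of these windows has non-zero homology. The exact sequence \ref{F:exact} then gives
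\[
\bigoplus_{z\in\Fix\phi}\HFloc(K,\gamma_z)\cong\HF^{I+\delta}(K)\cong\bZ/2,\quad\text{in degree }d.
\]
By Lemma \ref{lem:unwind}, the left-hand side has dimension $N(\phi)$, so $N(\phi)=1$. For the visible fixed point $z$, \ref{F:degree} gives $|d-\Delta(\gamma_z,F)|\le n$. Therefore
\[
p\,|\tau(z,H)|=|\Delta(\gamma_z,F)-\Delta(q)|\le2n.
\]
This proves the proposition.\qed

\section{Floer homology on the torus}\label{sec:floer}

We collect the published results used above. The sign conventions of \cite{Gi07,Gi10,GG} become ours on replacing each Hamiltonian by its negative. Coefficients are in $\bZ/2$, and only contractible orbits are considered.

\subsection{Filtered Floer homology}
The torus $\bT$ is closed and symplectically aspherical. For a smooth $K\colon S^1\times\bT\to\bR$, let $\Spec K$ be the set of actions of its $1$-periodic orbits, computed by lifting them to $\bC^n$. A \emph{window} for $K$ is an interval $I=(a,b)$ with $a,b\notin\Spec K$. The graded space $\HF^I(K)$ is defined for every window, whether or not $K$ is degenerate.

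\begin{enumerate}[label=(F\arabic*),series=facts]
\item\label{F:exact} If $I\cap\Spec K=\varnothing$, then $\HF^I(K)=0$. For $a<b<b'$ outside $\Spec K$ there is a long exact sequence
\[
\cdots\to\HF_*^{(a,b)}(K)\to\HF_*^{(a,b')}(K)\to\HF_*^{(b,b')}(K)\to\HF_{*-1}^{(a,b)}(K)\to\cdots
\]
\cite[\S2.2.1]{Gi10}. If $I=(a,b)$ and $I+\delta$ are windows and $\delta>0$, inclusion and quotient define a \emph{natural map} $\HF^I(K)\to\HF^{I+\delta}(K)$. By exactness, it is an isomorphism when $[a,a+\delta]$ and $[b,b+\delta]$ avoid $\Spec K$.

\item\label{F:cont} If $|K-K'|\le\delta$, there are degree-preserving continuation maps $\HF^I(K)\to\HF^{I+\delta}(K')$, and likewise with $K$ and $K'$ exchanged, whenever the intervals involved are windows. The composition
\[
\HF^I(K)\to\HF^{I+\delta}(K')\to\HF^{I+2\delta}(K)
\]
is the natural map \cite[\S3.2.2]{Gi07}.
\end{enumerate}

\subsection{Local Floer homology}
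An isolated $1$-periodic orbit $\gamma$ of a Hamiltonian $K$, on $\bT$ or on $\bC^n$, has a local Floer homology $\HFloc(K,\gamma)$. It is finite-dimensional and depends only on $K$ near $\gamma$.

\begin{enumerate}[label=(F\arabic*),resume=facts]
\item\label{F:local} On $\bT$, suppose that a window $I$ contains exactly one point $a$ of $\Spec K$, and that all orbits with action $a$ are isolated. Then $\HF^I(K)$ is the direct sum of the local homologies of these orbits \cite[(LF2)]{GG}.

\item\label{F:degree} $\HFloc(K,\gamma)$ vanishes in all degrees $d$ with $|d-\Delta(\gamma,K)|>n$. It is one-dimensional if $\gamma$ is non-degenerate \cite[(MI4) and \S3.2]{GG}.

\item\label{F:germ} The total dimension of $\HFloc(K,\gamma)$ depends only on the time-one map and the fixed point $\gamma(0)$ \cite[\S3.2]{Gi10}, \cite[\S3.2]{GG}. Indeed, two flows with the same time-one map differ by a loop $\theta_t$, and $v(s,t)\mapsto\theta_t(v(s,t))$ matches their Floer cylinders. The dimension is also unchanged when $K$ is replaced by $R^{-2}K_t(Rz)$ and $\gamma$ by $R^{-1}\gamma$, since $v\mapsto R^{-1}v$ matches the Floer cylinders.

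\item\label{F:iterate} Let $z$ be an isolated fixed point of a Hamiltonian diffeomorphism $\phi$. Suppose that $\zeta^p\neq1$ for every eigenvalue $\zeta\neq1$ of $d\phi(z)$. Then $z$ is an isolated fixed point of $\phi^p$, and $m(\phi^p,z)=m(\phi,z)$ \cite[Theorem 1.1]{GG}.
\end{enumerate}

\end{document}
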